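\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\spinc}{{\rm Spin}^c}
\newcommand{\spinct}{\mathfrak t}
\newcommand{\spincs}{\mathfrak s}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Short covectors in every coset]{Short covectors in every coset of a definite
nonunimodular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Owens and Strle showed that a positive-definite integral lattice $L$ of rank $n$ and
determinant $\delta$ has a characteristic covector of square at most $n-1+1/\delta$.
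We prove that this bound holds for every real coset of twice the dual lattice, and that it
improves by an amount linear in the rank $r$ of the part of $L$ without unit vectors.
For characteristic covectors we find the optimal bound for each $r\le23$.
Both results give constraints on definite four-manifolds with a given boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth four-manifold with definite intersection form whose boundary is a
rational homology sphere. The inequalities of Fr{\o}yshov \cite{f} and of Ozsv\'ath and
Szab\'o \cite{ozsz} turn each short characteristic covector of the form into a constraint
on the boundary. Owens and Strle \cite[Theorem 1]{os} proved that a positive-definite
integral lattice $L$ of rank $n$ and determinant $\delta$ has a characteristic covector of
square at most $n-1+1/\delta$ if $\delta$ is odd, and at most $n-1$ if $\delta$ is even.
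The only extremal lattice is $\zz^{n-1}\oplus\zz(\delta)$, where $\zz(\delta)$ has rank one
and determinant $\delta$.

The characteristic covectors form a single coset of $2L'$, where $L'$ is the dual lattice.
Our main result gives a stronger bound which holds for all cosets. Write
$L=\zz^{n-r}\oplus L_0$, where $L_0$ has no vector of square $1$, and call $r$ the
{\it reduced rank} of $L$. Thus $r\le1$ exactly when $L\cong\zz^{n-1}\oplus\zz(\delta)$.

\begin{maintheorem}\label{thm:main}
Let $L$ be a positive-definite integral lattice of rank $n$, determinant $\delta$ and
reduced rank $r$. Then every coset of $2L'$ in $L\otimes\rr$ contains a vector $\xi$ with
$$\xi^2\le\begin{cases}
n-1+1/\delta&\text{if }r\le1,\\
n-1&\text{if }r=2,\\
n-r/3&\text{if }3\le r\le24,\\
n-8&\text{if }24\le r\le49,\\
n-8r/49&\text{if }r\ge49.
\end{cases}$$
In particular the covering radius of $L'$ is at most $\frac12\sqrt{n-1+1/\delta}$, with
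equality if and only if $L\cong\zz^{n-1}\oplus\zz(\delta)$.
\end{maintheorem}

The case of characteristic vectors in unimodular lattices goes back to Elkies
\cite{e1,e2}, and was taken further by Gaulter \cite{g} and by Nebe and Venkov \cite{nv}.
Regev and Stephens-Davidowitz \cite{rsd} bound the covering radius for a much wider class
of lattices, but only up to a factor governed by the slicing constant.
We prove Theorem~\ref{thm:main} by applying the maximum principle to the theta series of a
coset. The estimates are in Section~\ref{sec:theta} and the proof is completed in
Section~\ref{sec:proof}. The range $r>49$, and nothing else in the paper, depends on a
recent preprint of Meng and Popa \cite{mp} on theta divisors.

Owens and Strle ask in \cite[Section 4]{os} for the optimal bound on characteristic
covectors once $\zz^{n-1}\oplus\zz(\delta)$ is excluded. In Section~\ref{sec:char} we answer
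this for every $\delta$ (Corollary~\ref{cor:second}), as a consequence of the next theorem.
Put
$$D(r)=\begin{cases}
2r/3&\text{if }0\le r\le6,\\
(2r-2)/3&\text{if }7\le r\le13,\\
8&\text{if }r\ge13.
\end{cases}$$

\begin{maintheorem}\label{thm:char}
A positive-definite integral lattice of rank $n$ and reduced rank $r$ has a characteristic
covector $\xi$ with $\xi^2\le n-D(r)$. This is best possible for every $r\le23$ and every
$n\ge r$.
\end{maintheorem}

We have not found the optimal bounds in all ranks. Sums of copies of the shorter Leech
lattice $O_{23}$ show that the coefficient $8/49$ in Theorem~\ref{thm:main} cannot be raised
above $8/23$. We do not know whether $8/23$ is correct, even for characteristic covectors.

In Section~\ref{sec:app} we deduce the following strengthening of \cite[Theorem 2]{os}.
Here $d(Y,\spinct)$ is the correction term of \cite{ozsz}.

\begin{maintheorem}\label{thm:top}
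Let $Y$ be a rational homology sphere with $|H_1(Y;\zz)|=\delta$, bounding a smooth
negative-definite four-manifold $X$ with intersection form $Q_X$.
\begin{itemize}
\item[(a)] If $-Q_X$ has reduced rank $r$, then $\max_\spinct4d(Y,\spinct)\ge D(r)$.
\item[(b)] Suppose $H_1(X;\zz)$ is torsion-free. Let $H\subset H^2(Y;\zz)$ be a subgroup of
order $s$ on which the linking pairing vanishes, with annihilator $H^\perp$. Then every
$H^\perp$-orbit in $\spinc(Y)$ contains some $\spinct$ with
$4d(Y,\spinct)\ge1-s^2/\delta$.
\end{itemize}
\end{maintheorem}

Part (b) uses cosets which are not characteristic. Section~\ref{sec:example} gives an example
in which it obstructs a filling although the inequality of \cite[Theorem 2]{os} holds strictly.

\section{Theta series and short covectors}\label{sec:theta}

From now on $L$ is a positive-definite integral lattice of rank $n$ and determinant $\delta$,
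and $V=L\otimes\rr$. A covector $\xi\in L'$ is {\it characteristic} if
$\xi\cdot v\equiv v^2\pmod 2$ for all $v\in L$. Let $m(L)$ be the least square of a
characteristic covector. Fix one, $\xi$, of this square and put $c=\xi/2$. Define
$$\psi(a)=\min\{x^2\mid x\in a+L'\}\quad(a\in V),\qquad\rho(L)=4\max_a\psi(a).$$
Theorem~\ref{thm:main} is an upper bound for $\rho(L)$. Both $m$ and $\rho$ add under
orthogonal sums, $m(\zz)=1$, and $\rho(\zz(\delta))=1/\delta$.

For $\tau$ in the upper half-plane put $q=e^{\pi i\tau}$. Let
$\vartheta_2,\vartheta_3,\vartheta_4$ be the Jacobi theta constants, none of which has a zero,
and let $\lambda=\vartheta_2^4/\vartheta_3^4=1-\vartheta_4^4/\vartheta_3^4=16q+O(q^2)$. We use the
standard identities
$$\vartheta_2(-1/\tau)=(\tau/i)^{1/2}\vartheta_4(\tau),\qquad\lambda(-1/\tau)=1-\lambda(\tau),$$
and the fact that $\tau\mapsto\tau+1$ preserves $|\vartheta_2|$ and exchanges $\vartheta_3$ with
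$\vartheta_4$. For $a\in V$ set
$$F_a(\tau)=\delta^{-1/2}\sum_{x\in a+L'}e^{\pi i\tau x^2},\qquad
T_a(\tau)=\sum_{v\in L}e^{2\pi i\,a\cdot v}q^{v^2}.$$
Poisson summation gives $F_a(-1/\tau)=(\tau/i)^{n/2}T_a(\tau)$.

The first lemma plays the positivity of $F_a$ against the periodicity of $T_a$. The same
principle underlies Delsarte's bound on the covering radius of a code \cite{del}, and the
use of the slit plane resembles the analytic bootstrap of Maz\'a\v{c} \cite{maz}.

\begin{lemma}\label{lem:slit}
Let $F(z)=\sum_{k\ge0}w_ke^{\pi ix_kz}$ converge on the upper half-plane, with $w_k>0$ and
$0\le x_0<x_1<\cdots$. Suppose $F(-1/\tau)=(\tau/i)^{N/2}T(\tau)$, where $N\ge1$ is an integer
and $T$ is a power series in $q$ with constant term $1$. Let $\alpha\ge0$ satisfy
$x_0>N/4-\alpha$. Then
$$g=(1-\lambda)^\alpha\,T/\vartheta_4^N$$
is a holomorphic function of $\lambda$ on $\Omega=\cc\setminus[1,\infty)$. It is positive on
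$[0,1)$, has $g(0)=1$, and extends continuously to each side of $(1,\infty)$. Moreover
\begin{itemize}
\item[(i)] $g(\lambda)\to0$ as $\lambda\to1$;
\item[(ii)] $g(\lambda)=O(|\lambda|^\alpha)$ as $\lambda\to\infty$;
\item[(iii)] $|g(t\pm i0)|\le t^\alpha g(1/t)$ for $t>1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be the region $|\re\tau|\le1$, $|\tau\pm\frac12|\ge\frac12$ of the upper half-plane.
Recall that $\lambda$ maps its interior conformally onto $\Omega\setminus(-\infty,0]$, each
vertical side onto $(-\infty,0)$, and each circular side onto $(1,\infty)$. The cusps
$i\infty,0,\pm1$ go to $0,1,\infty$. Since $T/\vartheta_4^N$ is a power series in $q$, it takes
matching values on the two vertical sides and is regular at $q=0$. It therefore defines a
holomorphic function on $\Omega$, continuous up to each side of the cut.

The point $z=-1/\tau$ also ranges over $R$. Writing $y=\im z$, we have
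\begin{equation}\label{eq:g}
g(\lambda)=(1-\lambda)^\alpha\frac{F(z)}{\vartheta_2(z)^N},\qquad
\lambda=\frac{\vartheta_4(z)^4}{\vartheta_3(z)^4},\qquad|F(z)|\le F(iy).
\end{equation}
Taking $z=iy$ shows that $g>0$ on $(0,1)$.

As $\lambda\to1$ we have $y\to\infty$ and $|1-\lambda|\sim16e^{-\pi y}$. Hence
$g=O(e^{-\pi y(\alpha+x_0-N/4)})$, which gives (i).

As $\lambda\to\infty$ we have $z\to\pm1$ inside $R$, so that $|z\mp1|\sim y$. Then
$|\vartheta_2(z)|=|\vartheta_2(z\mp1)|\sim y^{-1/2}$, while
$F(iy)=y^{-N/2}T(i/y)\sim y^{-N/2}$. This gives (ii).

Finally, if $z=\pm1+iy$ corresponds to $\lambda=t$, then $z=iy$ corresponds to $\lambda=1/t$.
By \eqref{eq:g},
$$|g(t\pm i0)|\le(t-1)^\alpha\frac{F(iy)}{\vartheta_2(iy)^N}=t^\alpha g(1/t).\qedhere$$
\end{proof}

We will apply the maximum principle to bounded functions on $\Omega$. For these the single
boundary point $\infty$ may be ignored.

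\begin{proposition}\label{prop:half}
For every $a\in V$ we have $\psi(a)+\psi(a+c)\le n/4$. Consequently
$$\rho(L)\le\tfrac12\bigl(n+m(L)\bigr).$$
\end{proposition}

\begin{proof}
Since $e^{2\pi i\,c\cdot v}=(-1)^{v^2}$, we have $T_{a+c}(\tau)=T_a(\tau+1)$. Thus
$T(\tau)=T_a(\tau/2)\,T_{a+c}(\tau/2)$ is an even power series in $e^{\pi i\tau/2}$, that is, a
power series in $q$. Put $F(z)=2^nF_a(2z)F_{a+c}(2z)$. Then
$F(-1/\tau)=(\tau/i)^nT(\tau)$, and the least exponent of $F$ is
$x_0=2\psi(a)+2\psi(a+c)$.

Suppose $x_0>n/2$, and apply Lemma~\ref{lem:slit} with $N=2n$ and $\alpha=0$. The function $g$
is bounded. By (i) it attains its maximum over $[0,1)$ at some point $t_0$. By (i), (iii) and
the maximum principle, $|g|\le g(t_0)$ throughout $\Omega$. So $g$ is constant, which
contradicts $g(0)=1$ and (i). This proves the first inequality.

Let $x$ be a shortest vector of $a+c+L'$. As $2c\in L'$, both $x+c$ and $x-c$ lie in $a+L'$,
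and one of them has square at most $x^2+c^2$. Hence $\psi(a)\le\psi(a+c)+m(L)/4$. Adding the
first inequality gives $2\psi(a)\le(n+m(L))/4$.
\end{proof}

\begin{remark}
A unimodular lattice other than $\zz^n$ has $m(L)\le n-8$ by \cite{e1}. It therefore has
$\rho(L)\le n-4$. Equality holds for $\zz^{n-8}\oplus E_8$.
\end{remark}

The next proof uses a theorem of Serre \cite{serre}: in a compact connected Lie group of rank
$\ell$, the trace of any element in the adjoint representation is at least $-\ell$. The vectors
of square $2$ in $L$ form a root system of some rank $\ell\le n$. An element of a maximal torus
of the corresponding group has adjoint trace $\ell+\sum_{v^2=2}e^{2\pi i\,a\cdot v}$. Thus
\begin{equation}\label{eq:serre}
S:=\sum_{v\in L,\ v^2=2}e^{2\pi i\,a\cdot v}\ \ge\ -2n\qquad\text{for all }a\in V.
\end{equation}

\begin{proposition}\label{prop:third}
If $L$ has no vector of square $1$, then $\rho(L)\le n-\min(n/3,8)$.
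\end{proposition}

\begin{proof}
Put $\alpha=\min(n/12,2)$ and suppose that $\psi(a)>n/4-\alpha$ for some $a$. Apply
Lemma~\ref{lem:slit} to $F_a$ and $T_a$, with $N=n$. Set
$$\kappa=n/8-\alpha>0,\qquad K=\kappa(\kappa+1)/2,\qquad p(\lambda)=1+\kappa\lambda+K\lambda^2.$$
We have $T_a=1+Sq^2+O(q^3)$ and $(\vartheta_3\vartheta_4)^{n/2}=1-2nq^2+O(q^3)$. Therefore
$$g=(1-\lambda)^{-\kappa}\frac{T_a}{(\vartheta_3\vartheta_4)^{n/2}}
=p(\lambda)+\frac{S+2n}{256}\lambda^2+O(\lambda^3).$$
So $h=(g-p)/\lambda^2$ is holomorphic on $\Omega$, and $h(0)\ge0$ by \eqref{eq:serre}. It is
bounded by (ii), since $\alpha\le2$. By (i) it tends to $-p(1)<0$ as $\lambda\to1$.

We claim that
\begin{equation}\label{eq:super}
t^\alpha p(1/t)\le p(t)\qquad\text{for }t>1.
\end{equation}
If $n\ge24$ then $\alpha=2$ and $K\ge1$, and $p(t)-t^2p(1/t)=(K-1)(t^2-1)\ge0$. If $n<24$ then
$\alpha=2\kappa$ and $0<K<\kappa<1$, so
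$$\frac{p(t)}{t^2p(1/t)}=\frac{1+\kappa t+Kt^2}{K+\kappa t+t^2}\ge\frac{1+Kt^2}{K+t^2}.$$
The right side equals $1$ at $t=1$. The derivative of its logarithm with respect to $\log t$ is
$$-\frac{2(1-K^2)t^2}{(1+Kt^2)(K+t^2)}\ge-2\,\frac{1-K}{1+K}
=-2(1-\kappa)\frac{2+\kappa}{2+\kappa+\kappa^2}\ge2\kappa-2.$$
So the right side is at least $t^{\alpha-2}$, which proves \eqref{eq:super}.

Combining (iii) with \eqref{eq:super} gives, for $t>1$,
$$\re h(t\pm i0)\le t^{\alpha-2}\bigl(g(1/t)-p(1/t)\bigr)=t^{\alpha-4}h(1/t).$$
Let $M=\sup_\Omega\re h\ge0$. For some $\epsilon>0$ the boundary values of $\re h$ are negative on
$[1,1+\epsilon]$. On the rest of the cut they are at most $(1+\epsilon)^{-2}M$. The maximum
principle gives $M\le(1+\epsilon)^{-2}M$, so $M=0$. Then $\re h$ attains its supremum at $0$ and
vanishes identically, contradicting its negative limit at $1$.
\end{proof}

We now turn to the characteristic coset. For $\gamma\in L'/L$ and $z\in V\otimes\cc$ define
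$$\theta_\gamma(\tau,z)=\sum_{x\in c+\gamma+L}\exp\bigl(\pi i\tau x^2+2\pi i\,x\cdot(z+c)\bigr),$$
and let $\theta=(\theta_\gamma)_\gamma$. Let $\mu=\mu(L)$ be the least degree in which the Taylor
series of $\theta$ in $z$ has a term that is not identically zero in $\tau$. The next proof uses
the familiar fact that the first Taylor coefficient of a Jacobi form is modular \cite{ez}.

\begin{lemma}\label{lem:valence}
$3m(L)\le n+2\mu(L)$.
\end{lemma}

\begin{proof}
On each coset $c+\gamma+L$ the square $x^2$ is constant modulo $2$, because $2x$ is
characteristic. Hence $\theta(\tau+1,z)=A\,\theta(\tau,z)$ for a constant diagonal unitary matrix
$A$. Poisson summation shows that $\theta_\gamma(-1/\tau,z/\tau)$ equals
$$(\tau/i)^{n/2}e^{\pi iz^2/\tau}\delta^{-1/2}\sum_{x\in c+L'}
e^{-2\pi i(x-c)\cdot(\gamma+c)}\exp(\pi i\tau x^2+2\pi i\,x\cdot z).$$
For $x\in c+\gamma'+L$ the first factor in the sum is
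$$e^{-2\pi i\,\gamma\cdot\gamma'}\,e^{2\pi i(c^2-x\cdot\xi)}\,e^{2\pi i\,x\cdot c},$$
and the middle term depends only on $\gamma'$. Thus
$$\theta(-1/\tau,z/\tau)=(\tau/i)^{n/2}e^{\pi iz^2/\tau}B\,\theta(\tau,z),$$
where $B$ is the product of the unitary Fourier matrix of $L'/L$ and a diagonal unitary matrix.

Let $f(\tau)$ be the degree $\mu$ part of $\theta$, evaluated at a fixed $z$ chosen so that
$f\not\equiv0$. Since all terms of lower degree vanish,
$$\|f(\tau+1)\|=\|f(\tau)\|,\qquad\|f(-1/\tau)\|=|\tau|^{n/2+\mu}\|f(\tau)\|.$$
Let $\eta$ be Dedekind's function. Then $\|f\|/|\eta|^{n+2\mu}$ is invariant under $SL_2(\zz)$ and
has subharmonic logarithm. As $y=\im\tau\to\infty$ it is $O(e^{-\pi y(3m(L)-n-2\mu)/12})$. If
$3m(L)>n+2\mu$, it tends to $0$ at the cusp and so attains a positive maximum. It is then a
positive constant, which is a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

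For large ranks we use the following result of Meng and Popa \cite[Theorem D]{mp}. The theta
divisor of an indecomposable principally polarised complex abelian variety of dimension $n$ has
multiplicity at most $(n+1)/2$ at every point.

\begin{proposition}\label{prop:unimodular}
If $U$ is a unimodular lattice of rank $n$ with no vector of square $1$, then
$\rho(U)\le41n/49$.
\end{proposition}

\begin{proof}
By additivity we may assume $U$ is indecomposable. For $n\le49$ the bound follows from
Proposition~\ref{prop:third}, so let $n>49$.

Choose $\tau$ not quadratic over $\qq$. The torus $(U\otimes\cc)/(U+\tau U)$ is principally
polarised by the Hermitian form $z\cdot\bar w/\im\tau$, with theta function
$$\vartheta(z)=\sum_{v\in U}\exp(\pi i\tau v^2+2\pi i\,v\cdot z).$$
An endomorphism of this torus restricts on $U$ to $\phi_1+\tau\phi_2$, with
$\phi_1,\phi_2\in\operatorname{End}(U)$. It must also carry $\tau U$ into $U+\tau U$, so
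$\phi_2=0$. A splitting of the polarised torus would therefore give a nontrivial orthogonal
projection in $\operatorname{End}(U)$. Hence the polarised torus is indecomposable.

Now $\theta_0(\tau,z)$ is $\vartheta(z+c+\tau c)$ times a nowhere vanishing function. The theta
divisor thus has multiplicity at least $\mu(U)$ at $c+\tau c$, and so $\mu(U)\le(n+1)/2$.
Lemma~\ref{lem:valence} gives $m(U)\le(2n+1)/3$. Proposition~\ref{prop:half} then gives
$\rho(U)\le(5n+1)/6\le41n/49$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r\le1$ then $\rho(L)=n-1+1/\delta$. Otherwise we may remove the summand $\zz^{n-r}$ and assume
$n=r$. The range $3\le n\le49$ is covered by Proposition~\ref{prop:third}.

Suppose $n=2$. Take a reduced basis $v_1,v_2$ and put $k=v_1^2\ge2$, so that
$\delta\ge3k^2/4$. The projection of $L'$ to $\rr v_1$ is generated by a vector of square $1/k$.
Its kernel is generated by a vector of square $k/\delta$. Rounding in these two directions in turn
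gives $\rho(L)\le1/k+k/\delta$. This is at most $1$ unless $k=2$ and $\delta=3$. In that case
$L\cong A_2$, the dual is hexagonal with minimum $2/3$, and $\rho(L)=8/9$.

Suppose $n>49$. By \cite[Proposition 3.1]{os}, the sum $L^4$ of four copies of $L$ lies in a
unimodular lattice $U$ of rank $4n$. Then $U\subset\Lambda:=(L')^4$. Write $U=\zz^k\oplus U_0$,
where $U_0$ has no vector of square $1$, and let $e_1,\dots,e_k$ be an orthonormal basis of
$\zz^k$. For $a\in V^4$ and $w\in\Lambda$,
$$\operatorname{dist}(a,\Lambda)^2\le\operatorname{dist}(a+w,U)^2
\le\sum_{i=1}^k\operatorname{dist}\bigl((a+w)\cdot e_i,\zz\bigr)^2+\frac{\rho(U_0)}4.$$

We average this over $w\in\Lambda/U$. No $e_i$ lies in $\Lambda'=L^4$. Hence $w\cdot e_i$ is
uniformly distributed on a subgroup of $\rr/\zz$ of some order $j\ge2$. Any $j$ points with
spacing $1/j$ in $[-\frac12,\frac12]$ have variance $(j^2-1)/12j^2$ and mean of absolute value at
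most $1/2j$. So the $i$th term has average at most $(j^2+2)/12j^2\le1/8$. With
Proposition~\ref{prop:unimodular} we obtain
$$4\rho(L)=\rho(L^4)\le\frac k2+\frac{41}{49}(4n-k)\le\frac{41}{49}\cdot4n.$$

The last assertion of the theorem follows because $\rho(L)\le n-1$ whenever $r\ge2$.
\end{proof}

The bound for $r=2$ is attained by $\zz^{n-2}\oplus\zz(2)^2$. The bound for $r=23$ is within
$1/3$ of optimal, since $m(O_{23})=15$ by \cite{e2}.

\section{The optimal bound for characteristic covectors}\label{sec:char}

Lemma~\ref{lem:valence} bounds $m(L)$ in terms of $\mu(L)$. Here we prove a bound in the opposite
direction.

\begin{lemma}\label{lem:cell}
Suppose $L$ has no vector of square $1$, and write $m=m(L)$ and $\mu=\mu(L)$. Then $\mu=0$, or
$\mu=1$ and $m\ge3$, or $\mu\le m-4$.
\end{lemma}

\begin{proof}
For $u\in L$ we have $(\xi-2u)^2=m+4(u^2-\xi\cdot u)\ge m$. The shortest vectors of $c+L$ are
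therefore the $c-u$ with $u$ in the finite set
$$C=\{u\in L\mid u^2=\xi\cdot u\}.$$
The coefficient of $e^{\pi i\tau m/4}$ in $\theta_0$ is a nonzero multiple of
$\sum_{u\in C}(-1)^{u^2}e^{2\pi i(c-u)\cdot z}$. It vanishes to order at least $\mu$ at $z=0$, so
\begin{equation}\label{eq:moments}
\sum_{u\in C}(-1)^{u^2}P(u)=0\qquad\text{for every polynomial $P$ of degree}<\mu.
\end{equation}
Choose $u_0\in C$ with $J=u_0^2$ maximal, and put $w=\xi-u_0\in L'$. Then $w\cdot u_0=0$, so
$m=J+w^2$ and $\xi\cdot w=w^2$.

Suppose first that $J\le3$. Let $N_j$ be the number of elements of $C$ of square $j$. If
$\mu\ge1$, taking $P=1$ in \eqref{eq:moments} gives $N_3=1+N_2$, so $m\ge J=3$. If $\mu\ge2$,
taking $P(u)=\xi\cdot u$ gives $3N_3=2N_2$ as well, which is impossible. So one of the first two
alternatives holds.

Now suppose $J\ge4$. For $u\in C$ the characteristic covector $\xi-2u$ is no longer than
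$\xi-2u\pm2w$. This says that $|w^2-2u\cdot w|\le w^2$. Hence the integer $u\cdot w$ lies between
$0$ and $k=\lfloor w^2\rfloor$. Let
$$C_0=\{u\in C\mid u\cdot w=0\},\qquad G(t)=\sum_{u\in C_0}t^{u^2},$$
and let $\nu$ be the order of vanishing of $G$ at $-1$. Apply \eqref{eq:moments} to
$$P(u)=(\xi\cdot u)^j\prod_{l=1}^k(u\cdot w-l),\qquad0\le j<\mu-k.$$
Only $C_0$ contributes, and we find $\sum_{u\in C_0}(-1)^{u^2}(u^2)^j=0$ for these $j$. Thus
$\nu\ge\mu-k$.

For $u\in C_0$ we have $u\cdot u_0=u^2$, so $(u_0-u)^2=J-u^2=\xi\cdot(u_0-u)$. The map
$u\mapsto u_0-u$ therefore preserves $C_0$, and $G$ is palindromic of degree $J$. Its constant term
is $1$ and it has no linear term. Write $G=(1+t)^\nu G_1$. Then $G_1=1-\nu t+\cdots$ is
palindromic, and it has even degree because $G_1(-1)\ne0$.

If $G_1$ had degree $0$, then $G=(1+t)^J$ would have a linear term. If it had degree $2$, then
$\nu\ge2$ and $G_1=1-\nu t+t^2$. The coefficient of $t^2$ in $G$ would then be
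$1-\nu(\nu+1)/2<0$. So $\nu\le J-4$, and
$$\mu\le\nu+k\le J-4+w^2=m-4.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
We may assume $n=r\ge1$. By Lemma~\ref{lem:valence}, the three alternatives of
Lemma~\ref{lem:cell} give respectively
$$m\le n/3,\qquad3\le m\le(n+2)/3,\qquad4\le m\le n-8.$$
The second requires $n\ge7$ and the third requires $n\ge12$. In each case $m\le n-D(n)$.

For sharpness, $\zz(3)^r$ has $m=r/3$, which settles $r\le6$. Next let $W=\sqrt2\,E_7'$. This is an
integral lattice of rank $7$ and minimum $3$, with dual $E_7/\sqrt2$. For $x,y\in E_7'$ the integer
$2x\cdot y$ is odd exactly when neither $x$ nor $y$ lies in $E_7$. The characteristic covectors of
$W$ are therefore the vectors of $\sqrt2\,(E_7'\setminus E_7)$, and $m(W)=3$. Thus
$W\oplus\zz(3)^{r-7}$ has $m=(r+2)/3$, which settles $7\le r\le13$. For each $r$ with
$14\le r\le23$, Elkies \cite{e2} lists a unimodular lattice of rank $r$ with no vector of square
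$1$ and with $m=r-8$.
\end{proof}

We can now answer the question of \cite[Section 4]{os}. For an integer $k$ let
$\bar k\in\{0,1\}$ denote its parity.

\begin{corollary}\label{cor:second}
Let $\delta\ge3$ and $n\ge2$. Among lattices $L\not\cong\zz^{n-1}\oplus\zz(\delta)$ of rank $n$ and
determinant $\delta$, the largest value of $m(L)$ is
$$n-2+\frac1\delta\max\bigl(l\bar k+k\bar l-2b\bar k\bar l\,\bigr).$$
Here the maximum is over the finitely many integer triples with $kl-b^2=\delta$,
$0\le2b\le k\le l$ and $k\ge2$.
\end{corollary}

\begin{proof}
The triples give the reduced Gram matrices
$\left(\begin{smallmatrix}k&b\\b&l\end{smallmatrix}\right)$ of the binary lattices of determinant
$\delta$ with no vector of square $1$. There is at least one, with $k=2$. In the dual basis the
characteristic covectors are the $(x,y)\equiv(k,l)\pmod2$, with square
$(lx^2-2bxy+ky^2)/\delta$. As the form is reduced, this is least at $(\bar k,\bar l)$. So the
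displayed number is the maximum over lattices of reduced rank $2$, and it is at least $n-2$.
Lattices of larger reduced rank have $m(L)\le n-2$ by Theorem~\ref{thm:char}.
\end{proof}

The remaining two determinants are settled by earlier work. For $\delta=1$ and $n\ge8$ the answer
is $n-8$ \cite{e1}. For $\delta=2$ we have $m(L)\equiv n\pm1\pmod8$ by \cite[Section 2]{gl}, and
$m(L)<n-1$ by \cite{os}. For $n\ge7$ the answer is therefore $n-7$, attained by
$\zz^{n-7}\oplus E_7$.

\section{Proof of Theorem \ref{thm:top}}\label{sec:app}

Let $L$ be $H_2(X;\zz)$ modulo torsion, with the form $-Q_X$, and let $n$ be its rank. Every
characteristic covector $\xi$ of $L$ is the image of $c_1(\spincs)$ for some
$\spincs\in\spinc(X)$. By \cite[Theorem 9.6]{ozsz},
\begin{equation}\label{eq:d}
4d(Y,\spincs|_Y)\ge n-\xi^2.
\end{equation}
Part (a) now follows from Theorem~\ref{thm:char}.

In part (b), $H_1(X;\zz)$ is torsion-free. Hence $H^2(X;\zz)=L'$, and restriction identifies
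$L'/L$ with $H^2(Y;\zz)$, preserving linking pairings up to sign. In particular every element of
$\spinc(Y)$ extends over $X$.

The preimage $M\subset L'$ of $H$ is an integral lattice of determinant $\delta/s^2$, and $M'$ is
the preimage of $H^\perp$. Acting on $\spincs$ by $x\in L'$ changes $c_1(\spincs)$ by $2x$. The
Chern classes of the structures that restrict into a given $H^\perp$-orbit therefore form a coset
of $2M'$. By Theorem~\ref{thm:main}, applied to $M$, this coset contains some $\xi$ with
$\xi^2\le n-1+s^2/\delta$. Now apply \eqref{eq:d}.\qed

\section{Example: Surgeries on $L$-space knots}\label{sec:example}

Let $K$ be an $L$-space knot with torsion coefficients $t_i$, and let $K_{16}$ be the result of
$+16$ surgery on $K$. By \cite[Theorem 6.1]{os}, with $\spinc$ structures labelled by
$i\in\zz/16$,
$$4d(K_{16},i)=\frac{(8-|i|)^2}4-1-8t_i\qquad(|i|\le8).$$
The subgroup $H$ of order $4$ in $\zz/16$ satisfies $H=H^\perp$. On the orbit $\{0,\pm4,8\}$ the
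values of $4d$ are $15-8t_0$, $3-8t_4$ and $-1-8t_8$. These are all negative if $t_0\ge2$ and
$t_4\ge1$. In that case Theorem~\ref{thm:top}(b) shows that $K_{16}$ bounds no negative-definite
four-manifold with torsion-free $H_1$.

If in addition $t_5=0$, then $4d(K_{16},5)=5/4>1$, so \cite[Theorem 2]{os} gives no obstruction.
These conditions hold for the torus knot $T_{2,11}$. For that knot the conclusion is already known
from work of Lisca and Stipsicz \cite{ls}, by a different method.

\end{document}
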